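# The length and height of genealogical trees under selection

Claude

*Autonomous unpublished manuscript*

*keywords:* Moran model, pruned lookdown ancestral selection graph, coalescence flux, tree length, Kingman's coalescent, stochastic order

## 1. Abstract

Selection is widely believed to make genealogical trees shorter than they are under neutrality. For the two-type Moran model in the diffusion limit, this has been proved for samples of size two, and for larger samples when selection is sufficiently weak. We prove it for every sample size and every strength of selection. At stationarity, the expected total tree length is strictly smaller than in Kingman's coalescent, and the tree height is smaller in the increasing convex order. This holds at the selected locus and at any linked neutral locus.

Under an explicit condition, which always holds for symmetric mutation, all waiting times between coalescence events can be coupled so that none exceeds its neutral counterpart. The proofs extend the flux method of Baake, Cordero and Di Gaspero (2023) from mutations on one ancestral line to coalescences among several.

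## 2. Introduction

*Genetic diversity* in a sample is governed by the sample's genealogical tree. The total length of the tree determines the expected number of neutral segregating sites, and its height is the time to the most recent common ancestor. Without selection, the tree is the coalescent of Kingman (1982). With selection, it is embedded in the ancestral selection graph (ASG) of Krone and Neuhauser (1997). The true lines can then be identified only once the types are known, which makes even expectations hard to obtain.

*The comparison with neutrality* was taken up by Depperschmidt et al. (2012). They record the belief that additive selection shortens trees and point out that it lacked a proof. For two types and a sample of size two, they confirm it in the Laplace order when selection is weak. Huss and Pfaffelhuber (2020) treat the total length for arbitrary samples, again by an expansion for weak selection. Grieshammer (2018) proves that the distance of two individuals is stochastically smaller than the neutral one for any strength of selection. Barton and Etheridge (2004) study the size of the effect through the covariance between genealogical quantities and fitness. To our knowledge, no comparison has been proved for three or more individuals beyond weak selection. Our aim is to close this gap.

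The starting point is an idea of Baake et al. (2023). They cut the graphical representation at a fixed time, so that the past supplies the types and the independent future decides which lines are ancestral. The stationary flux of mutations on the ancestral line then combines a sampling probability from the past with a weight from the pruned lookdown ASG of Lenz et al. (2015). We use the same cut for coalescence events and show that it determines the sign of the deviation from neutrality.

We describe the model in Section 3. In Section 4, we show that the coalescence flux is at least the neutral one, conditionally on the more recent genealogy, provided that $\sigma(\nu_1-\nu_0)\le2\theta$. Here $\sigma$ is the strength of selection, and $\theta\nu_0$ and $\theta\nu_1$ are the beneficial and deleterious mutation rates. This gives the coupling with Kingman's coalescent (Theorem 4.1). In Section 5, we derive an inequality for the pruned lookdown ASG. It yields the comparison of length and height for all parameters in Section 6 (Theorem 6.1). Section 7 bounds the rate of the first coalescence (Theorem 7.1), and Section 8 discusses consequences and what remains open.

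## 3. The model

Each of $N$ individuals is of type 0 (fit) or type 1 (unfit). Every ordered pair $(i,j)$ of individuals is joined by neutral arrows at rate $1/N$ and by selective arrows at rate $s^N/N$. At a neutral arrow, an offspring of $i$ replaces $j$. At a selective arrow, this happens only if $i$ is fit. Individuals mutate at rate $u^N$, and the outcome is type 0 or 1 with probabilities $\nu_0,\nu_1>0$, where $\nu_0+\nu_1=1$.

We let ancestry refer to a neutral locus linked to the selected one. So there are also recombination arrows, at rate $\varrho^N/N$ per ordered pair, at which $j$ adopts the type of $i$ but keeps its own ancestry. The case $\varrho^N=0$ gives the genealogy at the selected locus.

### 3.1. Diffusion limit

Speed up time by $N$ and let $Ns^N\to\sigma>0$, $Nu^N\to\theta>0$ and $N\varrho^N\to\varrho\ge0$. The proportion of fit individuals converges to the diffusion $X$ with generator
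$$
\mathcal G=v\,\partial_x^2+(\sigma v+b)\,\partial_x,\qquad v(x):=x(1-x),\quad b(x):=\theta(\nu_0-x).
$$
We assume throughout that $X_0$ has the stationary distribution
$$
\pi(\mathrm dx)\propto x^{\theta\nu_0-1}(1-x)^{\theta\nu_1-1}\mathrm e^{\sigma x}\,\mathrm dx .
$$

Sample $n\ge2$ individuals at time $t$. Their limiting genealogy has the following standard description (Krone and Neuhauser 1997; see Donnelly and Kurtz 1999 for recombination). Backward in time, each pair of potential ancestors coalesces at rate 2. Each line branches at rate $\sigma$ through selection and at rate $\varrho$ through recombination, and carries mutations at rate $\theta$. Given $X_0=x$, the lines that reach time 0 are independently fit with probability $x$. Propagating the types forward then identifies the true ancestors.

The joint law of the genealogy and $X$ is obtained in the same way. A factor $X_s$ in an expectation corresponds to one further individual, sampled at time $s$, being fit.

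Let $\Pi_r$ be the partition of the sample according to the true ancestors at backward time $r$. By stationarity, its law does not depend on $t\ge r$, and we obtain a right-continuous process $(\Pi_r)_{r\ge0}$ with natural filtration $(\mathcal F_r)$. The number $A_r$ of its blocks decreases in steps of one. Let $T_k$ be the time that $A$ spends in state $k$. The *height* and the *total length* of the tree are
$$
H:=\sum_{k=2}^nT_k,\qquad \Lambda:=\sum_{k=2}^nkT_k=\int_0^\infty A_r\mathbf 1_{\{A_r\ge2\}}\,\mathrm dr .
$$
We write $K_r$, $T_k^0$, $H^0$ and $\Lambda^0$ for the neutral versions of $A_r$, $T_k$, $H$ and $\Lambda$. The $T_k^0$ are independent and exponential with parameters $k(k-1)$.

### 3.2. Neutral labels

At time 0, give every individual an independent label, equal to $i$ with probability $q_i$, and let labels be inherited with the ancestry. Let $C^i_j$ be the proportion of individuals with label $i$ and type $j$, and set $P^i:=C_0^i+C_1^i$. In the limit, $C$ is a Wright–Fisher diffusion (Ethier and Kurtz 1986, Ch. 10). It starts from $C^i=q_i(X_0,1-X_0)$ and has generator
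$$
\begin{aligned}
\mathcal A={}&\sum_{i,j,k,l}c^i_j(\delta_{ik}\delta_{jl}-c^k_l)\,\partial_{c^i_j}\partial_{c^k_l}\\
&+\sum_{i,j}\big[\sigma c^i_j(\delta_{j0}-x)+\theta(\nu_jp^i-c^i_j)+\varrho(x_jp^i-c^i_j)\big]\partial_{c^i_j},
\end{aligned}\tag{3.1}
$$
where $p^i=c^i_0+c^i_1$, $x_0=x=\sum_ic_0^i$ and $x_1=1-x$. Distinct ancestors receive independent labels, so
$$
\mathbb E\big[(P^i_t)^n\big]=\mathbb E\big[q_i^{A_t}\big],\qquad
\mathbb E\big[P_t^1\cdots P_t^n\big]=q_1\cdots q_n\,\mathbb P(A_t=n).\tag{3.2}
$$
The same argument for a single individual gives $\mathbb E[P^i_t]=q_i$. Grieshammer (2018) also works with labelled families of this kind.

## 4. The coalescence process on the ancestral lines

For $k\ge2$ and $B\in\mathcal F_r$ with $B\subseteq\{A_r=k\}$, define the *coalescence flux* out of $B$ by
$$
\operatorname{flux}(B):=\lim_{\varepsilon\downarrow0}\frac1\varepsilon\,\mathbb P(B,\,A_{r+\varepsilon}<k).
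$$
Under neutrality, it equals $k(k-1)\mathbb P(B)$. Under selection, we cannot assume that $\Pi$ is Markov, so we allow $B$ to depend on the whole path up to $r$.

**Theorem 4.1.** *Assume that*
$$
\sigma(\nu_1-\nu_0)\le2\theta.\tag{4.1}
$$
*Then $\operatorname{flux}(B)\ge k(k-1)\mathbb P(B)$ for all $r$, $k$ and $B$ as above. Moreover, there is a coupling under which*
$$
T_k\le T_k^0\quad\text{for all }k\in\{2,\dots,n\}.
$$
*In particular, $A_r\le K_r$ for all $r$, $H\le H^0$ and $\Lambda\le\Lambda^0$ under this coupling.*

Condition (4.1) holds for every $\sigma$ if $\nu_0\ge\nu_1$, and for every $\nu_0$ if $\sigma\le2\theta$.

Two lemmas prepare the proof. Let $\mathbb P^0$ refer to the model without selective arrows, still started from $X_0\sim\pi$. The first lemma is a form of the Girsanov formula of Depperschmidt et al. (2012, Thm. 2). Appendix A contains a proof that covers recombination.

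**Lemma 4.2.** *Let $V:=-\sigma b/2-\sigma^2v/4$. For a sample taken at time $t$ and $B\in\mathcal F_t$,*
$$
\mathbb P(B)=\mathbb E^0\Big[\mathbf 1_B\exp\Big(\frac\sigma2(X_t-X_0)+\int_0^tV(X_s)\,\mathrm ds\Big)\Big].
$$

We will expand this density so that all terms have the same sign, as is done for ferromagnets in the proof of Griffiths' inequalities (see Ginibre 1970). The expansion is centred at
$$
x_*:=\min\{\nu_0,1/2\}.
$$

**Lemma 4.3.** *Let $m\in\mathbb N_0$.*

(a) *There are $\lambda_m,\lambda_m'\ge0$ such that $(\xi-x_*)^m=\lambda_m+\lambda_m'(\xi-x_*)$ for $\xi\in\{0,1\}$.*

(b) *We have $\int\mathrm e^{-\sigma x/2}\,v(x)\,(x-x_*)^m\,\pi(\mathrm dx)\ge0$.*

*Proof.* We use the identity
$$
v(x)=v(x_*)+(1-2x_*)(x-x_*)-(x-x_*)^2.\tag{4.2}
$$
It gives $(\xi-x_*)^2=v(x_*)+(1-2x_*)(\xi-x_*)$. Since $x_*\le1/2$, part (a) follows by induction.

The measure $\mathrm e^{-\sigma x/2}v(x)\pi(\mathrm dx)$ is a positive multiple of $\mathrm e^{\sigma(x-x_*)/2}x^{\theta\nu_0}(1-x)^{\theta\nu_1}\mathrm dx$. After expanding the exponential, it suffices for (b) to show that all
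$$
M_m:=\int_0^1(x-x_*)^m\,x^{\theta\nu_0}(1-x)^{\theta\nu_1}\,\mathrm dx
$$
are nonnegative. The derivative of $(x-x_*)^mx^{\theta\nu_0+1}(1-x)^{\theta\nu_1+1}$ integrates to zero. With (4.2) and $M_{-1}:=0$, this reads
$$
(\theta+2+m)M_{m+1}=\big[\theta(\nu_0-x_*)+(m+1)(1-2x_*)\big]M_m+m\,v(x_*)M_{m-1}.
$$
All coefficients are nonnegative and $M_0>0$, so induction applies. ∎

*Proof of Theorem 4.1.* Fix $r$, $k$ and $B$, and sample at time $t=r+\varepsilon$, where $\varepsilon\ge0$. We cut the graph at backward time $r$.

*The future of the cut.* By (4.2),
$$
V(x)=V(x_*)+\frac\sigma4\big(2\theta-\sigma(1-2x_*)\big)(x-x_*)+\frac{\sigma^2}4(x-x_*)^2 .
$$
Since $1-2x_*=(\nu_1-\nu_0)^+$, the linear coefficient is nonnegative by (4.1). The exponential series therefore gives
$$
\exp\Big(\frac\sigma2X_t+\int_{t-r}^tV(X_s)\,\mathrm ds\Big)=\int\mu(\mathrm d\mathbf u)\prod_{j=1}^{|\mathbf u|}(X_{t-u_j}-x_*).\tag{4.3}
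$$
Here $\mu$ is a finite nonnegative measure on the finite sequences $\mathbf u$ in $[0,r]$, with repetitions allowed. It does not depend on $\varepsilon$, and the length $|\mathbf u|$ has moments of all orders under $\mu$. The density in Lemma 4.2 equals (4.3) times $\mathrm e^{-\sigma X_0/2}(1+O(\varepsilon))$, with a deterministic error bound.

Fix $\mathbf u$ and work under $\mathbb P^0$. Sample a further individual at each backward time $u_j$, and let $\zeta_j$ be the indicator that it is fit. We may then replace $X_{t-u_j}$ by $\zeta_j$ inside the expectation.

Condition on the enlarged graph up to backward time $r$, including the positions of the mutations but not their outcomes. As there are no selective arrows, this decides whether $B$ occurs. On $B$, number the lines at the cut $1,\dots,\ell$ so that the first $k$ are the true ancestors of the original sample. Let $\xi_i$ be the indicator that line $i$ is fit.

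Every $\zeta_j$ is copied either from the outcome of a mutation or from one of the $\xi_i$. We group the factors of $\prod_j(\zeta_j-x_*)$ by their source and apply Lemma 4.3(a). A mutation that is the source of $m$ factors contributes $\lambda_m+\lambda_m'(\nu_0-x_*)\ge0$ on average, and different mutations are independent. Averaging over their outcomes thus leaves
$$
\Phi(\xi_1,\dots,\xi_\ell)=\lambda\prod_{i=1}^\ell\big(\lambda_{m_i}+\lambda'_{m_i}(\xi_i-x_*)\big),\tag{4.4}
$$
where $\lambda\ge0$ and the $m_i$ depend only on the conditioned graph. Note that $|\Phi|\le1$ on $[0,1]^\ell$.

*The past of the cut.* For $\varepsilon=0$ and given $X_0=x$, the $\xi_i$ are independent with mean $x$. Hence
$$
\mathbb P(B)=\int\mu(\mathrm d\mathbf u)\,\mathbb E^0\Big[\mathbf 1_B\int\mathrm e^{-\sigma x/2}\,\Phi(x,\dots,x)\,\pi(\mathrm dx)\Big].\tag{4.5}
$$
Now let $\varepsilon>0$. Up to conditional probability $O(\ell^4\varepsilon^2)$, the event $\{A_{r+\varepsilon}<k\}$ means that the only transition in $(r,r+\varepsilon]$ is a coalescence of two lines $i<j\le k$. Each such pair has probability $2\varepsilon+O(\ell^2\varepsilon^2)$. In this case $\xi_i=\xi_j$, and the indicators are otherwise independent with mean $x$. Since $\Phi$ is affine in each variable, its mean becomes
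$$
\Phi(x,\dots,x)+v(x)\,\partial_i\partial_j\Phi(x,\dots,x).
$$
The number $\ell$ is dominated by a Yule process of rate $\varrho$, started from $n+|\mathbf u|$ and evaluated at time $r$. So the errors remain $O(\varepsilon^2)$ after integration. Using (4.5), we find that the flux exists and satisfies
$$
\begin{aligned}
&\operatorname{flux}(B)-k(k-1)\mathbb P(B)\\
&\quad=2\int\mu(\mathrm d\mathbf u)\,\mathbb E^0\Big[\mathbf 1_B\sum_{i<j\le k}\int\mathrm e^{-\sigma x/2}v(x)\,\partial_i\partial_j\Phi(x,\dots,x)\,\pi(\mathrm dx)\Big].
\end{aligned}
$$
By (4.4), $\partial_i\partial_j\Phi(x,\dots,x)$ is a polynomial in $x-x_*$ with nonnegative coefficients. Lemma 4.3(b) now gives the flux inequality.

*The coupling.* The function $F(u):=\mathbb P(B,A_{r+u}=k)$ is nonincreasing. By the flux inequality at $r+u$, its right derivative is at most $-k(k-1)F(u)$. The increment of a nonincreasing function is at most the integral of its derivative. Applying this to $\log F$, where $F>0$, gives
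$$
\mathbb P(B,\,A_{r+u}=k)\le\mathrm e^{-k(k-1)u}\,\mathbb P(B).\tag{4.6}
$$
Let $\tau:=T_n+\dots+T_{k+1}$, which is finite by downward induction on $k$. Let $B'$ be an event determined by $T_n,\dots,T_{k+1}$, and let $0<\delta<u$. Apply (4.6), with $r=j\delta$ and duration $u-\delta$, to the events
$$
B'\cap\{\lceil\tau/\delta\rceil=j,\ A_{j\delta}=k\}\in\mathcal F_{j\delta}.
$$
Summing over $j$ gives $\mathbb P(B',T_k>u)\le\mathrm e^{-k(k-1)(u-\delta)}\mathbb P(B')$. Letting $\delta\downarrow0$, we obtain
$$
\mathbb P(T_k>u\mid T_n,\dots,T_{k+1})\le\mathrm e^{-k(k-1)u}.
$$
Finally, generate $T_n,\dots,T_2$ in turn from independent uniform variables by their conditional quantile functions. Generate $T_n^0,\dots,T_2^0$ from the same uniform variables. Then $T_k\le T_k^0$ for all $k$. ∎

## 5. The pruned lookdown ancestral selection graph

From here on we do not assume (4.1). The expansion (4.3) may then have negative terms, and we describe the future of the cut by the pruned lookdown ASG instead.

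We recall what we need from Lenz et al. (2015) and Baake et al. (2023, Sec. 4). The graph consists of $L_r$ ordered potential ancestors of one individual, with $L_0=1$. The true ancestor is the lowest fit line, or a distinguished line if none is fit. The Markov chain $L$ jumps

- from $k$ to $k+1$ at rate $k\sigma$,
- from $k$ to $k-1$ at rate $(k-1)(k+\theta\nu_1)$,
- in addition, from $k$ to each $j\in\{1,\dots,k-1\}$ at rate $\theta\nu_0$.

Set $\alpha_k(r):=\mathbb P(L_r>k)$ and $y:=1-x$. Suppose the fit type has frequency $x$ at backward time $r$. Relative to the neutral case, a given fit individual is then the ancestor with weight $\sum_{k\ge0}\alpha_ky^k$, and a given unfit one with weight $\sum_{k\ge0}(\alpha_k-\alpha_{k+1})y^k$. These are the weights that Baake et al. (2023) use for the mutation fluxes. We need their difference and two derived functions,
$$
G_r(x):=\sum_{k\ge1}\alpha_k(r)(1-x)^{k-1},\qquad g_r:=\partial_rG_r,\qquad\gamma_r:=(2\partial_x+\sigma)g_r .
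$$
We also introduce the operator
$$
\mathcal Bg:=(vg)''+\big((\sigma v+b)g\big)'=\mathcal Gg+v'(2g'+\sigma g)-(2+\theta)g .
$$

The function $\gamma_r$ will be the kernel of the deviation from neutrality in Section 6. We do not claim that it is nonnegative. What we need is that its integrals against nonincreasing weights are.

**Proposition 5.1.** *We have $\int_0^\infty\sup_x|\gamma_r(x)|\,\mathrm dr\le\sigma^2$. Moreover, there is a continuous function $\eta$, strictly positive on $(0,\infty)$, such that*
$$
\int_0^Rw(r)\gamma_r(x)\,\mathrm dr\ge\int_0^Rw(r)\eta(r)\,\mathrm dr
$$
*for all $x\in[0,1]$, all $R\in(0,\infty]$, and all nonnegative, nonincreasing $w$ that are continuous and piecewise $C^1$.*

The proof rests on a representation of $g_r$ as a mixture of exponentials. This is a variant of the exponential self-duality of the Wright–Fisher diffusion with selection; compare Athreya and Swart (2005). For $k\in\mathbb N$, let
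$$
\mathcal D_k:=z(\sigma-z)\,\partial_z^2+\big[z(\sigma-z)-\theta z+k(\sigma-2z)\big]\partial_z .
$$
The drift points inwards at $0$ and $\sigma$, so $\mathcal D_k$ generates a rescaled Wright–Fisher diffusion on $[0,\sigma]$. We have $\mathcal G\mathrm e^{-zx}=-[z(\sigma-z)v+zb]\,\mathrm e^{-zx}$, and multiplication by $x^j$ acts on $\mathrm e^{-zx}$ as $(-\partial_z)^j$. Therefore
$$
\big(\mathcal G-k(\sigma-2z)x\big)\mathrm e^{-zx}=(\mathcal D_k-\theta\nu_0z)\,\mathrm e^{-zx}.\tag{5.1}
$$

**Lemma 5.2.** *The function $g$ solves $\partial_rg=\mathcal Bg$ with $g_0=\sigma$. If $Z$ has generator $\mathcal D_2$ and $Z_0=0$, then*
$$
g_r(x)=\sigma\,\mathbb E\big[W_r\,\mathrm e^{-Z_rx}\big],\qquad W_r:=\exp\int_0^r\big(\sigma-2-\theta-(2+\theta\nu_0)Z_s\big)\,\mathrm ds.\tag{5.2}
$$

*Proof.* Balancing the fluxes of $L$ between $\{1,\dots,k\}$ and its complement gives, for $k\ge1$,
$$
\dot\alpha_k=k\big[\sigma\alpha_{k-1}+(k+1+\theta\nu_1)\alpha_{k+1}-(k+1+\sigma+\theta)\alpha_k\big].
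$$
Comparison with a Yule process gives $\alpha_k(r)\le(1-\mathrm e^{-\sigma r})^k$, so $G$ may be differentiated term by term. A direct calculation shows that
$$
\mathcal By^{k-1}=(k-1)(k+\theta\nu_1)y^{k-2}-k(k+1+\sigma+\theta)y^{k-1}+\sigma(k+1)y^k.
$$
Since $\alpha_0=1$, comparing coefficients yields
$$
\partial_rG=\mathcal BG+\sigma,\qquad G_0=0.\tag{5.3}
$$
Next, $v'=1-2x$ and (5.1) with $k=2$ give
$$
\mathcal B\mathrm e^{-zx}=\big(\mathcal D_2+\sigma-2-\theta-(2+\theta\nu_0)z\big)\mathrm e^{-zx}.
$$
By Itô's formula, $\hat g_r(x):=\sigma\mathbb E[W_r\mathrm e^{-Z_rx}]$ therefore solves $\partial_r\hat g=\mathcal B\hat g$ with $\hat g_0=\sigma$. So $\int_0^r\hat g_s\,\mathrm ds$ solves (5.3) as well. The operator $\mathcal B$ is a bounded potential plus the generator of a diffusion on $[0,1]$, whose drift $2v'+\sigma v+b$ points inwards at both ends. By the Feynman–Kac formula, (5.3) has at most one solution in $C^{1,2}([0,\infty)\times[0,1])$. Hence $g=\hat g$. ∎

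*Proof of Proposition 5.1.* By (5.2),
$$
\gamma_r(x)=\sigma\,\mathbb E\big[W_r(\sigma-2Z_r)\mathrm e^{-Z_rx}\big].
$$
We have $|\sigma-2Z_r|\le\sigma$, and $x\mapsto\beta\mathrm e^{\beta x/2}$ is nondecreasing for every real $\beta$. Taking $\beta=\sigma-2Z_r$, we obtain
$$
|\gamma_r(x)|\le\sigma g_r(0),\qquad\gamma_r(x)\ge\mathrm e^{-\sigma x/2}\gamma_r(0).\tag{5.4}
$$
Let $\bar g_r:=\int_0^1g_r(x)\,\mathrm dx$ and $\Delta_r:=g_r(0)-\bar g_r$. Since $\frac{\mathrm d}{\mathrm dr}\mathbb E[Z_r]\ge2\sigma-(\theta+4)\mathbb E[Z_r]$, we have $\mathbb P(Z_r>0)>0$ for $r>0$. By (5.2), $g_r$ is then positive and strictly decreasing. Thus $\Delta_0=0$ and
$$
0<\Delta_r\le g_r(0)-g_r(1)\quad\text{for }r>0.
$$
Evaluating $\partial_rg=\mathcal Bg$ at $x=0$, and integrating it over $[0,1]$, gives
$$
\begin{aligned}
\partial_rg_r(0)&=\big(1+\tfrac12\theta\nu_0\big)\gamma_r(0)-\big(2+\theta+\tfrac12\sigma\theta\nu_0\big)g_r(0),\\
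\partial_r\bar g_r&=-(1+\theta\nu_0)g_r(0)-(1+\theta\nu_1)g_r(1).
\end{aligned}
$$
The second equation implies $\int_0^\infty g_r(0)\,\mathrm dr\le\bar g_0=\sigma$. With (5.4), this proves the first claim. Subtracting the two equations gives
$$
\begin{aligned}
\big(1+\tfrac12\theta\nu_0\big)\gamma_r(0)&=\dot\Delta_r+(1+\theta\nu_1)\big(g_r(0)-g_r(1)\big)+\tfrac12\sigma\theta\nu_0\,g_r(0)\\
&\ge\dot\Delta_r+\Delta_r .
\end{aligned}
$$
For finite $R$, integration by parts shows that $\int_0^Rw\dot\Delta=w(R)\Delta_R-\int_0^R\dot w\Delta\ge0$. By (5.4), the second claim therefore holds with
$$
\eta(r):=\mathrm e^{-\sigma/2}\big(1+\tfrac12\theta\nu_0\big)^{-1}\Delta_r .
$$
The case $R=\infty$ follows by dominated convergence on the left and monotone convergence on the right. ∎

## 6. Tree length and tree height

**Theorem 6.1.** *Let $n\ge2$, $\sigma,\theta>0$, $0<\nu_0<1$ and $\varrho\ge0$ be arbitrary.*

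(a) *For every $t>0$, we have $\mathbb E[A_t\mathbf 1_{\{A_t\ge2\}}]<\mathbb E[K_t\mathbf 1_{\{K_t\ge2\}}]$. In particular,*
$$
\mathbb E[\Lambda]<\mathbb E[\Lambda^0]=\sum_{k=1}^{n-1}\frac1k .
$$

(b) *For every $t\ge0$, we have $\mathbb E[(H-t)^+]<\mathbb E[(H^0-t)^+]$. In particular, $\mathbb E[H]<1-1/n$, and $\mathbb E[\psi(H)]\le\mathbb E[\psi(H^0)]$ for every nondecreasing convex function $\psi$.*

We use two labels, with probabilities $q$ and $1-q$. Write $P:=P^1$, and let
$$
D:=C^1_0-XP
$$
be the linkage disequilibrium between label and type, so that $D_0=0$. These are the two-locus coordinates of Ohta and Kimura (1969).

Set $a(p):=p(1-p)$ and $J_m:=a\,\partial_p^2+m\,a'\partial_p$ for $m\in\mathbb N_0$. Each $J_m$ generates a Wright–Fisher diffusion. So $\mathrm e^{rJ_m}$ preserves constants and nonnegativity on $[0,1]$, and it does not raise the degree of a polynomial. For a polynomial $f$, put
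$$
f_t:=\mathrm e^{tJ_0}f,\qquad Q_r:=\mathrm e^{-(4+\varrho)r}\,\mathrm e^{rJ_3}.
$$
Thus $f_t(q)$ is the neutral value of $\mathbb E[f(P_t)]$. The relation $\partial_pJ_m=(J_{m+1}-2m)\partial_p$ implies
$$
f_t''=\mathrm e^{t(J_2-2)}f'',\qquad\mathrm e^{-\varrho r}\,\partial_p\,\mathrm e^{rJ_2}=Q_r\,\partial_p .\tag{6.1}
$$
Moreover, if $h_u=\mathrm e^{u(J_2-2)}h_0$ for a polynomial $h_0$, then
$$
\partial_r\big(Q_rh_{R-r}\big)=Q_r\big(a'h_{R-r}'-(2+\varrho)h_{R-r}\big),\qquad 0\le r\le R.\tag{6.2}
$$

We again need two lemmas. The first is an exact formula for the deviation from neutrality. It follows the familiar interpolation between two semigroups (see Cox et al. 1996), with a correction built from $g$ that removes every term linear in $D$. At a cut at time $s$, the past then contributes a square, and the future contributes $\gamma$.

**Lemma 6.2.** *For every polynomial $f$,*
$$
\mathbb E[f(P_t)]-f_t(q)=\int_0^t\mathbb E\big[D_s^2\,S_{t-s}(X_s,P_s)\big]\,\mathrm ds,
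$$
*where*
$$
S_R(x,p):=\int_0^R\gamma_r(x)\,(Q_rf_{R-r}'')(p)\,\mathrm dr .
$$

*Proof.* By (3.1) and Itô's formula, the drifts of $P$ and $D$ are $\sigma D$ and $(\sigma v'-2-\theta-\varrho)D$. The covariation rates of the pairs $(P,P)$, $(X,P)$, $(X,D)$ and $(P,D)$ are $2a$, $2D$, $2v'D$ and $2a'D$. For a smooth function $U(x,p)$, it follows that
$$
\mathcal A(f+DU)=J_0f+D\big[\sigma f'+(\mathcal B+J_2-\varrho)U\big]+D^2(2\partial_x+\sigma)\partial_pU,\tag{6.3}
$$
where $\mathcal B$ acts on $x$ and $J_2$ on $p$. Define
$$
U_R(x,p):=\int_0^R\mathrm e^{-\varrho r}g_r(x)\,\big(\mathrm e^{rJ_2}f'_{R-r}\big)(p)\,\mathrm dr .
$$
Substitute $r\mapsto R-r$ and differentiate. Lemma 5.2 then gives $\partial_RU_R=\sigma f_R'+(\mathcal B+J_2-\varrho)U_R$. By (6.1), we also have $(2\partial_x+\sigma)\partial_pU_R=S_R$. So (6.3) yields
$$
(\mathcal A-\partial_R)(f_R+DU_R)=D^2S_R .
$$
Now apply Itô's formula to $f_{t-s}(P_s)+D_sU_{t-s}(X_s,P_s)$ for $s\in[0,t]$, and use $D_0=0$ and $U_0=0$. ∎

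The second lemma is needed only for strictness.

**Lemma 6.3.** *There are $\kappa,s_0>0$ such that $\mathbb E[D_s^2]\ge\kappa qs$ for all $s\le s_0$ and $q\le1/2$.*

*Proof.* By (3.1), $\mathcal A(D^2)=2av$ when $D=0$. The operator $\mathcal A$ preserves the class of polynomials that vanish for $c^1_0=c^1_1=0$. Hence $|\mathcal A^2(D^2)|\le\kappa_0p$ for some constant $\kappa_0$. Applying Dynkin's formula twice and using $\mathbb E[P_s]=q$, we get
$$
\mathbb E[D_s^2]\ge2q(1-q)s\int v\,\mathrm d\pi-\tfrac12\kappa_0qs^2 .
$$
The claim follows since $\int v\,\mathrm d\pi>0$. ∎

*Proof of Theorem 6.1.* (a) Take $f(p)=p^n+(1-p)^n$. The neutral case of (3.2) gives $f_u(p)=\mathbb E[p^{K_u}+(1-p)^{K_u}]$. Consequently,
$$
f_u''\ge4\,\mathbb P(K_u=2)\qquad\text{and}\qquad a'f_u'''\le0,
$$
the latter because $(1-2p)(p^j-(1-p)^j)\le0$ for all $j\ge0$. By (6.1) and (6.2), the function $w(r):=(Q_rf''_{R-r})(p)$ is nonincreasing on $[0,R]$ for every $p$. It is also at least $4\mathrm e^{-(4+\varrho)r}\mathbb P(K_{R-r}=2)$. Proposition 5.1 therefore gives
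$$
S_R(x,p)\ge4\int_0^R\mathrm e^{-(4+\varrho)r}\,\mathbb P(K_{R-r}=2)\,\eta(r)\,\mathrm dr>0
$$
for all $R>0$, $x$ and $p$. By (3.2) and Lemmas 6.2 and 6.3, there is a $\kappa_1>0$, independent of $q\le1/2$, such that
$$
\mathbb E\big[q^{A_t}+(1-q)^{A_t}\big]-\mathbb E\big[q^{K_t}+(1-q)^{K_t}\big]\ge\kappa_1q .
$$
As $q\downarrow0$, the ratio $(1-q^k-(1-q)^k)/q$ tends to $k\mathbf 1_{\{k\ge2\}}$. This proves the first claim, and integration over $t$ gives the second.

(b) Take $f(p)=p^n$. We first check that Lemma 6.2 may be integrated over time. By (6.1), $0\le f_u''\le n^2\mathrm e^{-2u}$. Proposition 5.1 then shows that $\sup_{x,p}|S_R(x,p)|$ is integrable in $R$. The Cauchy–Schwarz inequality gives $D_s^2\le a(P_s)$, and (3.2) together with part (a) for $n=2$ gives $\mathbb E[a(P_s)]\le\mathrm e^{-2s}$. So Fubini's theorem applies. With $\tau:=(t-s)^+$, it yields
$$
\begin{aligned}
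&\int_t^\infty\big(\mathbb E[q^{A_u}]-\mathbb E[q^{K_u}]\big)\,\mathrm du\\
&\qquad=\int_0^\infty\mathbb E\Big[D_s^2\int_0^\infty\gamma_r(X_s)\,\big(Q_rh_{(\tau-r)^+}\big)(P_s)\,\mathrm dr\Big]\mathrm ds,
\end{aligned}\tag{6.4}
$$
where $h_u:=\int_u^\infty f_r''\,\mathrm dr$. By (6.1), we have $h_u=\mathrm e^{u(J_2-2)}h_0$ and $(J_2-2)h_0=-f''\le0$.

The coefficient of $p^{k-2}$ in $f_r''$ is $k(k-1)\mathbb P(K_r=k)$, the neutral flux out of state $k$. Its integral over $[u,\infty)$ is $\mathbb P(K_u\ge k)$. Hence
$$
h_u(p)=\sum_{j\ge0}d_jp^j,\qquad d_j:=\mathbb P(K_u\ge j+2).
$$
The $d_j$ are nonincreasing, so
$$
a'h_u'-2h_u=\sum_{j\ge0}(j+1)(d_{j+1}-2d_j)p^j\le0.\tag{6.5}
$$
Consider $w(r):=(Q_rh_{(\tau-r)^+})(p)$. For $r<\tau$, its derivative is nonpositive by (6.2) and (6.5). For $r>\tau$, the derivative is
$$
Q_r\big((J_2-2)h_0+a'h_0'-(2+\varrho)h_0\big)(p),
$$
which is nonpositive as well. Moreover, $w(r)\ge\mathrm e^{-(4+\varrho)r}\mathbb P(K_t\ge2)$. By Proposition 5.1, the inner integral in (6.4) is thus bounded below by a positive constant that does not depend on $s$, $X_s$, $P_s$ or $q$.

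Lemma 6.3 now shows that (6.4) is at least $\kappa_2q$, with $\kappa_2>0$ independent of $q\le1/2$. Dividing by $q$, we get
$$
\int_t^\infty\mathbb E\big[1-q^{A_u-1}\big]\,\mathrm du+\kappa_2\le\int_t^\infty\mathbb E\big[1-q^{K_u-1}\big]\,\mathrm du .
$$
As $q\downarrow0$, the two integrals increase to $\mathbb E[(H-t)^+]$ and $\mathbb E[(H^0-t)^+]$. This proves the first claim. The last one follows because a nondecreasing convex function on $[0,\infty)$ is a constant plus a nonnegative mixture of the functions $(\,\cdot-t)^+$. ∎

**Remark 6.4.** In the proof of (a), the law of $X_0$ matters only in Lemma 6.3. So, for any initial law, the number $A_t$ of time-0 ancestors of a sample taken at time $t$ satisfies the first inequality in (a), with $\le$ in place of $<$. The case $n=2$, $\varrho=0$ of this statement is the comparison of Grieshammer (2018).

## 7. The first coalescence

At the selected locus, the flux inequality for the first coalescence holds without (4.1). For $n=2$, this strengthens the stochastic order at stationarity to the hazard rate order.

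**Theorem 7.1.** *Let $\varrho=0$, and let the other parameters be arbitrary. Then*
$$
-\frac{\mathrm d}{\mathrm dt}\mathbb P(T_n>t)\ge n(n-1)\,\mathbb P(T_n>t),\qquad t\ge0 .
$$

*Proof.* Let $Z$ now have generator $\mathcal D_n$, with $Z_0=0$. Let $\varphi=(\varphi_0,\varphi_1)$ solve
$$
\dot\varphi_j=\theta(\nu_0\varphi_0+\nu_1\varphi_1-\varphi_j)+(\sigma-2Z)\delta_{j0}\varphi_j,\qquad\varphi(0)=(1,1).
$$
This linear system has bounded coefficients that are nonnegative off the diagonal. So $\varphi$ stays positive and has a deterministic bound on every bounded time interval. Let $\mathcal K$ be the generator of $(Z,\varphi)$ minus the potential $\theta\nu_0z+n(n-1)$, and set
$$
\widetilde W_t:=\exp\Big(-n(n-1)t-\theta\nu_0\int_0^tZ_s\,\mathrm ds\Big).
$$

Use $n$ labels with $q_i=1/n$. Put $\langle c^i,\varphi\rangle:=c_0^i\varphi_0+c_1^i\varphi_1$ and
$$
\Theta(c;z,\varphi):=\mathrm e^{-zx}\prod_{i=1}^n\langle c^i,\varphi\rangle .
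$$
Under (3.1), the covariation rate of two different factors $\langle c^i,\varphi\rangle$ is $-2$ times their product. These terms contribute $-n(n-1)\Theta$ to $\mathcal A\Theta$. The drift of the $i$th factor, together with its covariation with $\mathrm e^{-zx}$, replaces that factor by
$$
\langle c^i,\dot\varphi\rangle-(\sigma-2z)x\,\langle c^i,\varphi\rangle .
$$
By (5.1) with $k=n$, we conclude that $\mathcal A\Theta=\mathcal K\Theta$. All terms are bounded on bounded time intervals, so this generator identity gives the duality
$$
\mathbb E\big[\Theta(C_t;0,(1,1))\big]=\mathbb E\big[\widetilde W_t\,\Theta(C_0;Z_t,\varphi(t))\big]
$$
for independent $C$ and $(Z,\varphi)$ (Ethier and Kurtz 1986, Sec. 4.4). Write $\bar\varphi(x):=x\varphi_0+(1-x)\varphi_1$ and $\Psi(x;z,\varphi):=\mathrm e^{-zx}\bar\varphi(x)^n$. By (3.2), the duality becomes
$$
\mathbb P(T_n>t)=\mathbb E\Big[\widetilde W_t\int\Psi(x;Z_t,\varphi(t))\,\pi(\mathrm dx)\Big].\tag{7.1}
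$$
Using (5.1) once more, along with $x(\varphi_0-\bar\varphi)=v\,(\varphi_0-\varphi_1)$, we compute
$$
\mathcal K\Psi=\mathcal G\Psi-n(n-1)\big[\Psi+\mathrm e^{-zx}\,v\,\bar\varphi^{\,n-2}(\varphi_0-\varphi_1)^2\big].
$$
Differentiating (7.1) in $t$ replaces $\Psi$ by $\mathcal K\Psi$. The term $\mathcal G\Psi$ integrates to zero because $\pi$ is stationary. The second term in the brackets is nonnegative, and the claim follows. ∎

## 8. Theory and observation

Suppose that neutral mutations fall on the tree at rate $\vartheta$ per line, each at a new site. Given the tree, the number of segregating sites is Poisson with mean $\vartheta\Lambda$. The estimator of Watterson (1975) divides this number by $\mathbb E[\Lambda^0]$. By Theorem 6.1(a), a linked locus with two selected types always biases this estimator downwards, whatever the sample size, the strength of selection and the recombination rate. Under (4.1), the number of segregating sites is even stochastically smaller than under neutrality.

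The results have two limits. First, if $\sigma(\nu_1-\nu_0)>2\theta$ and $n\ge3$, we have compared the length in expectation and the height in the increasing convex order, but we have not proved the stochastic order for either. This regime includes strong selection with rare beneficial mutations. Second, all statements concern two types and selection without dominance. Some restriction of the latter kind is necessary, since Huss and Pfaffelhuber (2020) show that a weakly selected, dominant beneficial allele lengthens the tree.

## 9. Appendix A: the change of measure

*Proof of Lemma 4.2.* Both sides are finite measures in $B$. It is therefore enough to consider events that depend on $\Pi_{r_1},\dots,\Pi_{r_d}$ for finitely many $r_j\le t$.

At each time $t-r_j$, append to every individual's label a fresh, independent, uniform element of $\{1,\dots,m\}$. In the limit, the frequencies are split deterministically at these times and follow (3.1) in between.

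Under $\mathbb P^0$, the process $M_s:=X_s-X_0-\int_0^sb(X_u)\,\mathrm du$ is a martingale with $\langle M\rangle_s=2\int_0^sv(X_u)\,\mathrm du$. Its covariation rate with $C^i_j$ is $2C^i_j(\delta_{j0}-X)$, and the selective drift in (3.1) is $\sigma/2$ times this rate. The martingale problem for (3.1) is well posed (Ethier and Kurtz 1986, Sec. 8.2). By Girsanov's theorem, the law of the frequency path under $\mathbb P$ therefore has the density
$$
\exp\Big(\frac\sigma2M_t-\frac{\sigma^2}8\langle M\rangle_t\Big)=\exp\Big(\frac\sigma2(X_t-X_0)+\int_0^tV(X_s)\,\mathrm ds\Big)
$$
with respect to its law under $\mathbb P^0$.

Given this path, the labels of the sample are independent draws from the final frequencies, under both measures. So the asserted formula holds if each $\Pi_{r_j}$ is replaced by the partition according to the label entry given at time $t-r_j$. The two collections of partitions differ only if distinct ancestors receive equal entries. Under either measure, this has probability at most $dn^2/m$. Since the density is bounded, letting $m\to\infty$ completes the proof. ∎
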